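\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Temperature chaos makes a single mean-field spin glass sample reproduce the disorder ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the overlap distributions of one Sherrington-Kirkpatrick sample at distinct temperatures become independent in the thermodynamic limit. A temperature sweep of a single sample therefore reproduces the disorder average. In every low-temperature window, the central weight of the sample swings from near $0$ to near $1$ a diverging number of times. Its temperature average follows the linear low-temperature law, although the sample has only two ground states. This establishes, for the mean-field model, the oscillation and decorrelation recently seen in simulations. One part of the proposed chaos picture fails in this model: samples with expensive domain walls carry their full share of the central weight. The proof combines recent theorems of Aronow and Lopatto with a new rigidity property of Ruelle cascades. We also give two finite-size relations between chaos and overlap statistics that hold for the Edwards-Anderson model in any dimension.
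\end{abstract}

\maketitle

\textit{Introduction--}
A spin glass is a magnet with random and conflicting interactions, and its ordered phase is a standard example of a complex free energy landscape. For the Sherrington-Kirkpatrick (SK) model \cite{SK}, replica symmetry breaking (RSB) describes this phase by many pure states \cite{Parisi}. Their weights do not self-average. The overlap distribution $P_\J(q)$ keeps fluctuating from sample to sample as the system grows, with the statistics of a Ruelle cascade \cite{MPSTV,Ruelle}.

For the three-dimensional Edwards-Anderson (EA) model \cite{EA}, RSB competes with the droplet theory \cite{FH,BM}. That theory allows one pair of states. It also predicts temperature chaos, a global rearrangement of the equilibrium configurations under a small change of temperature. Chaos was later predicted for the SK model as well \cite{RC}, and was described by level crossings in a solvable model \cite{KM}.

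Wang recently linked the number of states to temperature chaos \cite{Wang1}. In simulations of both models with up to $1000$ spins, the averaged central weight of $P_\J(q)$ extrapolates to zero at $T=0$, which reconciles many states at $T>0$ with two ground states. The central weight of an individual sample oscillates with the temperature, and its values at two temperatures decorrelate as the size increases. In the resulting chaos picture \cite{Wang1,Wang2}, each sample passes in and out of state coexistence. The samples caught in coexistence supply the central weight, while the others supply the expensive domain walls. These conclusions rest on simulations and scaling arguments.

The rigorous theory has advanced in parallel. Panchenko derived ultrametricity from the Ghirlanda-Guerra identities \cite{GG,PanUM} and proved temperature chaos in generic even $p$-spin models \cite{PanChaos}. For the SK model, Lopatto and H.-B. Chen established full RSB at positive and zero temperature \cite{Lopatto,HBChen}. Aronow and Lopatto then proved convergence to the Ruelle cascade at each fixed temperature, and chaos between any two temperatures \cite{AL}.

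These theorems do not give the joint law of the weights. Chaos makes the states at two temperatures orthogonal, but two orthogonal families of states could still have correlated or even identical weights, and the weights are what $P_\J(q)$ measures. The natural tools are the two-system Ghirlanda-Guerra identities of W.-K. Chen and Panchenko \cite{CP}. Their method gives one identity for each $p$-spin term in the Hamiltonian, so for the SK model it gives only the quadratic one.

In this work we show that the quadratic identity suffices, and we determine the joint law at any finite number of temperatures: the cascades are independent. It follows that one large sample runs through the whole disorder ensemble as it is cooled. The compatibility of many states with two ground states thus becomes a theorem about individual samples. The same argument tests the proposed explanation of expensive domain walls, and shows that it does not hold in the SK model.

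\medskip
\textit{Theoretical setup--}
The SK Hamiltonian is $H(S)=-N^{-1/2}\sum_{i<j}J_{ij}S_iS_j$, where $S_i=\pm1$ and the couplings $\J=\{J_{ij}\}$ are independent standard Gaussians. We write $\E$ for the disorder average and $\nabla$ for the gradient in $\J$. The bracket $\langle\cdot\rangle_\beta$ averages over independent replicas $S^1,S^2,\dots$ at inverse temperature $\beta=1/T$. The bracket $\langle\cdot\rangle_{\beta,\beta'}$ averages over one replica at each of two temperatures, with the same couplings. Limits are $N\to\infty$ unless stated otherwise.

Let $q(S,S')=N^{-1}\sum_iS_iS'_i$ and $R_{k\ell}=|q(S^k,S^\ell)|$, so that $R_{kk}=1$. Let $\Q_\J^\beta$ be the law of the array $R=(R_{k\ell})$ at fixed couplings. It is a random element of a compact space of probability measures, equipped with weak convergence. Its first marginal $P_\J^\beta$ is the distribution of $|q|$. For a fixed $q_0\in(0,1)$, the central weight is
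\begin{equation}
I_\J(\beta)=P_\J^\beta([0,q_0]).
\end{equation}
Let $\mu_\beta$ be the Parisi measure and $q_{\rm EA}(\beta)$ the top of its support. We use the following known results.
\begin{enumerate}
\item For every $\beta>0$, $\Q_\J^\beta$ converges in law to the random array law $\Q^\beta$ of the Ruelle cascade of $\mu_\beta$. Under $\E\langle\cdot\rangle_\beta$, the array $R$ converges in law to an ultrametric array, meaning that $R_{k\ell}\ge\min(R_{kj},R_{j\ell})$. The limit satisfies the Ghirlanda-Guerra identities
\begin{equation}
\PP(R_{k,n+1}>q\mid\F_n)=\frac{n_k(q)-x(q)}{n},\qquad 1\le k\le n,\quad 0\le q<1.
\label{GG}
\end{equation}
Here $\F_n$ is generated by the overlaps of the first $n$ replicas, $n_k(q)=\#\{\ell\le n:R_{k\ell}>q\}$, and $x(q)=\mu_\beta([0,q])$. See Theorems 1.1--1.3 and Corollary 1.4 of Ref.~\cite{AL}.
\item If $\beta\ne\beta'$, then $\E\langle q^2\rangle_{\beta,\beta'}\to0$ \cite{AL}.
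\item For every $\beta>0$, $\E\big\langle|H-\E\langle H\rangle_\beta|\big\rangle_\beta=o(N)$ \cite{PanGG}.
\item For $\beta>1$, the support of $\mu_\beta$ is $[0,q_{\rm EA}]$ and its only atom is at $q_{\rm EA}$ \cite{Lopatto}. Moreover $1-q_{\rm EA}<2/\beta^2$ \cite{HBChen}. As $\beta\to\infty$, $\beta\mu_\beta([0,q_0])\to\gamma(q_0)>0$, where $\gamma$ is the zero-temperature Parisi order parameter \cite{ACZ,HBChen}.
\end{enumerate}
Fact 4 is used only for the statements about the central weight.

Call $\beta$ \emph{admissible} if $\beta>1$ and $q_{\rm EA}(\beta)>q_0$. By Fact 4, every $T\le\sqrt{(1-q_0)/2}$ is admissible. For the value $q_0=0.2$ of Ref.~\cite{Wang1}, this includes all $T\le0.63$. For admissible $\beta$ we have $x_\beta:=\mu_\beta([0,q_0])\in(0,1)$ and $\mu_\beta(\{q_0\})=0$. Hence the map $\Q\mapsto\Q(R_{12}\le q_0)$ is almost surely continuous at $\Q^\beta$, and $I_\J(\beta)$ converges in law to
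\begin{equation}
\mathcal I_\beta=1-\sum_\alpha w_\alpha^2,\qquad \E\,\mathcal I_\beta=x_\beta,\qquad \Var\mathcal I_\beta=\frac{x_\beta(1-x_\beta)}{3}.
\label{PD}
\end{equation}
Here $(w_\alpha)$ has the Poisson-Dirichlet law with parameter $x_\beta$ \cite{MPSTV,AL}. In size-biased order, $w_\alpha=B_\alpha\prod_{j<\alpha}(1-B_j)$, with independent variables $B_j\sim{\rm Beta}(1-x_\beta,jx_\beta)$ \cite{PY}. Each $B_j$ has a positive density on $(0,1)$, so the weights approximate any finite probability vector with positive probability. The support of $\mathcal I_\beta$ is therefore all of $[0,1]$.

\medskip
\textit{Results--}
Our main result is the joint law at several temperatures.

\begin{theorem}\label{T1}
Let $\beta_1,\dots,\beta_m>0$ be distinct. In the SK model, $(\Q_\J^{\beta_1},\dots,\Q_\J^{\beta_m})$ converges in law to a vector $(\Q^{\beta_1},\dots,\Q^{\beta_m})$ with independent components. More generally, let $V_N$ be Lipschitz functions of the couplings with $|V_N|\le1$ and $\E|\nabla V_N|=o(\sqrt N)$. Then, for every continuous $\Psi$,
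\begin{equation}
\E\big[V_N\Psi(\Q_\J^{\beta_1},\dots,\Q_\J^{\beta_m})\big]-\E V_N\;\E\Psi(\Q^{\beta_1},\dots,\Q^{\beta_m})\to0 .
\label{main}
\end{equation}
\end{theorem}

In particular, the central weights at distinct admissible temperatures converge jointly to independent variables with the laws \eqref{PD}. The limiting variances are positive, so the Pearson coefficient measured in Ref.~\cite{Wang1} tends to zero, however close the two fixed temperatures are.

The idea of the proof is to reweight the disorder by an observable of the other temperatures. Because of chaos, this preserves the quadratic Ghirlanda-Guerra identity. The next lemma says that such a reweighting cannot change a Ruelle cascade. It is an extremality property, in the spirit of a conjecture of Arguin and Chatterjee on stochastically stable overlap structures \cite{AC}.

\begin{lemma}\label{L1}
Let $R$ be a symmetric ultrametric array with entries in $[0,1]$ and unit diagonal. Suppose that it satisfies Eq.~\eqref{GG} for the distribution function $x$ of some probability measure on $[0,1]$. Let $Y$ be a bounded random variable such that the law of $(Y,R)$ is invariant under finite permutations of the replica labels. If
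\begin{equation}
\E\Big[Y\big(R_{k,n+1}^2-\E[R_{k,n+1}^2\mid\F_n]\big)\Bigm|\F_n\Big]=0\qquad\text{for all }1\le k\le n,
\label{quad}
\end{equation}
then $\E[Y\mid\F_n]=\E Y$ for every $n$.
\end{lemma}

\begin{proof}
We define an energy on the tree spanned by the first $n$ replicas. Its mean increases with $n$, but a Poincar\'e inequality bounds it by the martingale increments of $Y$. This will force it to vanish.

\emph{Step 1: a martingale on the tree.}
Put $D_n=\E[Y\mid\F_{n+1}]-\E[Y\mid\F_n]$. Let $d\rho=2q\,dq$, which is a probability measure on $[0,1)$. For $k\le n$, write $\chi_k(q)=\mathbf 1\{R_{k,n+1}>q\}$, so that $R_{k,n+1}^2=\int\chi_k\,d\rho$. Define
\begin{equation}
W_k^n(q)=n\,\E[D_n\chi_k(q)\mid\F_n]=\E\big[Y\big(n\chi_k(q)-n_k(q)+x(q)\big)\bigm|\F_n\big].
\label{W}
\end{equation}
The two expressions agree by Eq.~\eqref{GG}. We use regular conditional laws, so $W_k^n$ is bounded and right-continuous in $q$. It has three properties.

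First, if $R_{k\ell}>q$, then ultrametricity gives $\chi_k(q)=\chi_\ell(q)$, and hence $W_k^n(q)=W_\ell^n(q)$.

Second, the hypothesis \eqref{quad} says that $\int_0^1W_k^n\,d\rho=0$.

Third, $W_k^n(q)$ is a martingale in $n\ge k$. Indeed, $n_k(q)$ increases by $\chi_k(q)$ when replica $n+1$ is added, so
\[
\E[W_k^{n+1}(q)\mid\F_n]=\E\big[Y\big((n+1)\mathbf 1\{R_{k,n+2}>q\}-\chi_k(q)-n_k(q)+x(q)\big)\bigm|\F_n\big].
\]
Exchanging the labels $n+1$ and $n+2$ in the first term turns the right side into $W_k^n(q)$.

Set $t_1=0$ and $t_k=\max_{\ell<k}R_{k\ell}$ for $k\ge2$, and define
\begin{equation}
\mathcal E_n=\sum_{k\le n}\int_{t_k}^1(W_k^n)^2\,d\rho .
\end{equation}
Each $t_k$ with $k\le n$ is $\F_n$-measurable. The martingale property and Jensen's inequality therefore show that $\E\mathcal E_n$ is nondecreasing in $n$.

\emph{Step 2: the Poincar\'e inequality.}
Fix $n$ and write $W_k=W_k^n$. For each $q<1$, the relation $R_{k\ell}>q$ splits $\{1,\dots,n\}$ into classes, which we call $q$-classes. The indices $k$ with $t_k\le q$ are exactly the smallest elements of these classes, and the class of $k$ has size $n_k(q)$.

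Let $r=\max_{k\le n}R_{k,n+1}$, attained at $k=\kappa$. The set $\{k\le n:\chi_k(q)=1\}$ is the $q$-class of $\kappa$ if $q<r$, and is empty otherwise. Thus, for any bounded family $g_k(q)$ that is constant on $q$-classes,
\begin{equation}
\sum_{k\le n}\int_{t_k}^1g_k\chi_k\,d\rho=\int_0^rg_\kappa\,d\rho,
\qquad
\sum_{k\le n}\int_{t_k}^1g_kn_k\,d\rho=\sum_{k\le n}\int_0^1g_k\,d\rho .
\label{tree}
\end{equation}

Let $U_k(q)=\int_0^qW_k\,d\rho$. Both $W_k(q)$ and $U_k(q)$ are constant on $q$-classes, and $U_k(0)=U_k(1)=0$. Put $U=U_\kappa(r)$. The first identity in Eq.~\eqref{tree}, applied to $g_k=W_k$ and to $g_k=2U_kW_k$, gives
\[
U=\sum_{k\le n}\int_{t_k}^1W_k\chi_k\,d\rho,\qquad
U^2=\sum_{k\le n}\int_{t_k}^12U_kW_k\chi_k\,d\rho .
\]
The formula for $U$ and Eq.~\eqref{W} yield
\begin{equation}
n\,\E[D_nU\mid\F_n]=\mathcal E_n .
\label{pair}
\end{equation}
The formula for $U^2$, Eq.~\eqref{GG} and the second identity in Eq.~\eqref{tree} yield
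\[
n\,\E[U^2\mid\F_n]=\sum_{k\le n}\int_{t_k}^12U_kW_k\,(n_k-x)\,d\rho
=\sum_{k\le n}U_k(1)^2-2\sum_{k\le n}\int_{t_k}^1x\,U_kW_k\,d\rho .
\]
The first sum on the right is zero. Since $U_k(1)=0$, we also have $|U_k(q)|\le\int_{t_k}^1|W_k|\,d\rho$ for $q\ge t_k$. Using $0\le x\le1$,
\begin{equation}
n\,\E[U^2\mid\F_n]\le2\sum_{k\le n}\Big(\int_{t_k}^1|W_k|\,d\rho\Big)^2\le2\mathcal E_n .
\label{poin}
\end{equation}
Equations \eqref{pair} and \eqref{poin} and the Cauchy-Schwarz inequality give $\E\mathcal E_n\le(n\E D_n^2)^{1/2}(2\E\mathcal E_n)^{1/2}$. As $\mathcal E_n$ is bounded,
\begin{equation}
\E\mathcal E_n\le2n\,\E D_n^2 .
\end{equation}
Consequently $\sum_n\E\mathcal E_n/n\le2\sum_n\E D_n^2\le2\Var Y<\infty$. Since $\E\mathcal E_n$ is nonnegative and nondecreasing, it must be zero for every $n$.

\emph{Step 3: the increments vanish.}
Every $q$-class is represented in $\mathcal E_n$. So, almost surely, $W_k^n(q)=0$ for all $k\le n$ and almost every $q$, and then for every $q\in[0,1)$ by right-continuity.

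Condition on $\F_n$. By ultrametricity, any two of the events $\{R_{k,n+1}>q\}$ are nested or disjoint. Together with the empty set, they form a $\pi$-system that generates the $\sigma$-field of the new row $(R_{k,n+1})_{k\le n}$. The signed measure $A\mapsto\E[D_n\mathbf 1_A\mid\F_n]$ vanishes on this $\pi$-system and has total mass zero, so it vanishes on that $\sigma$-field. Given $\F_n$, the variable $D_n$ is a function of the new row. Hence $D_n=0$ for every $n$. Since $\F_1$ is trivial, the lemma follows.
\end{proof}

We now transfer this rigidity to the finite system. Call $f$ a \emph{test function} if it is a continuous function of finitely many $R_{k\ell}$ with $|f|\le1$.

\begin{lemma}\label{L2}
Fix $\beta>0$. Let $Y_N$ be Lipschitz functions of the couplings with $|Y_N|\le1$ and
\begin{equation}
\E\big\langle|\nabla Y_N\cdot\nabla H(S)|\big\rangle_\beta=o(N).
\label{crit}
\end{equation}
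Then $\Cov(Y_N,\langle f\rangle_\beta)\to0$ for every test function $f$.
\end{lemma}

\begin{proof}
We have $H=\J\cdot\nabla H$ and
\begin{equation}
\nabla H(S)\cdot\nabla H(S')=\tfrac12\big[Nq(S,S')^2-1\big].
\label{grad}
\end{equation}
For any function $h$ of $n$ replicas that does not depend on the couplings,
\begin{equation}
\nabla\langle h\rangle_\beta=-\beta\Big\langle h\Big(\sum_{\ell\le n}\nabla H(S^\ell)-n\nabla H(S^{n+1})\Big)\Big\rangle_\beta .
\label{der}
\end{equation}
For a test function $g$ of $n\ge1$ replicas, Gaussian integration by parts therefore gives
\[
\E\big[Y_N\langle gH(S^1)\rangle_\beta\big]
=\E\big\langle g\,\nabla Y_N\cdot\nabla H(S^1)\big\rangle_\beta
-\frac{\beta N}{2}\E\Big[Y_N\Big\langle g\Big(1+\sum_{\ell=2}^nR_{1\ell}^2-nR_{1,n+1}^2\Big)\Big\rangle_\beta\Big].
\]
The case $Y_N=g=1$, $n=1$ reads $\E\langle H\rangle_\beta=-\frac{\beta N}{2}(1-\E\langle R_{12}^2\rangle_\beta)$. By Fact 3, the left side above equals $\E\langle H\rangle_\beta\,\E[Y_N\langle g\rangle_\beta]+o(N)$. By Eq.~\eqref{crit}, the first term on the right is $o(N)$. Thus
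\begin{equation}
\E\Big[Y_N\Big\langle g\Big(nR_{1,n+1}^2-\sum_{\ell=2}^nR_{1\ell}^2-\E\langle R_{12}^2\rangle_\beta\Big)\Big\rangle_\beta\Big]\to0 .
\label{wGG}
\end{equation}

By compactness, every subsequence has a further subsequence along which $(Y_N,R)$ converges in law under $\E\langle\cdot\rangle_\beta$. Denote the limit by $(Y,R)$. Its law is invariant under permutations of the replicas, because $Y_N$ depends only on the couplings. By Fact 1, $R$ is ultrametric and satisfies Eq.~\eqref{GG}. In particular,
\[
n\,\E[R_{1,n+1}^2\mid\F_n]=\sum_{\ell=2}^nR_{1\ell}^2+\E R_{12}^2 .
\]
Since $g$ is arbitrary, the limit of Eq.~\eqref{wGG} is Eq.~\eqref{quad} for $k=1$. The other values of $k$ follow by permutation. Lemma~\ref{L1} gives $\Cov(Y,f(R))=0$, and this is the limit of $\Cov(Y_N,\langle f\rangle_\beta)$ along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
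Let $f$ be a test function of $n$ replicas, and let $\beta'\ne\beta$. Equations \eqref{grad} and \eqref{der}, followed by Fact 2, give
\begin{equation}
\E\big\langle|\nabla\langle f\rangle_{\beta'}\cdot\nabla H(S)|\big\rangle_\beta\le n\beta'N\,\E\langle q^2\rangle_{\beta,\beta'}=o(N).
\label{cross}
\end{equation}
Also $|\nabla H(S)|\le\sqrt{N/2}$, so $V_N$ satisfies Eq.~\eqref{crit} at every temperature. Take test functions $f_1,\dots,f_m$. By the product rule, $Y_N=V_N\prod_{j\ge2}\langle f_j\rangle_{\beta_j}$ satisfies Eq.~\eqref{crit} at $\beta_1$. Lemma~\ref{L2} and induction on $m$ give
\[
\E\Big[V_N\prod_{j=1}^m\langle f_j\rangle_{\beta_j}\Big]-\E V_N\prod_{j=1}^m\E\langle f_j\rangle_{\beta_j}\to0 .
\]
A product of thermal averages at one temperature is a single thermal average over disjoint groups of replicas. Together with Fact 1, this proves Eq.~\eqref{main} when $\Psi$ is a polynomial in the integrals of test functions against its arguments. These polynomials are uniformly dense in the continuous functions by the Stone-Weierstrass theorem.
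\end{proof}

Independence has strong consequences for an individual sample.

\begin{theorem}\label{T2}
Let $[a,b]$, with $a<b$, be an interval of admissible inverse temperatures in the SK model.
\begin{enumerate}
\item[(i)] For every continuous $\Psi$, and every continuous $\psi$ on $[0,1]$, we have in mean square
\begin{equation}
\int_a^b\Psi(\Q_\J^\beta)\,d\beta\to\int_a^b\E\Psi(\Q^\beta)\,d\beta,\qquad
\int_a^b\psi(I_\J(\beta))\,d\beta\to\int_a^b\E\psi(\mathcal I_\beta)\,d\beta .
\label{erg}
\end{equation}
In particular, $\int_a^bP_\J^\beta\,d\beta$ converges weakly in probability to $\int_a^b\mu_\beta\,d\beta$.
\item[(ii)] For $0<\epsilon<1/2$, let $K_\epsilon$ be the number of passages of $I_\J$ from below $\epsilon$ to above $1-\epsilon$ on $[a,b]$. Then $K_\epsilon\to\infty$ in probability.
\item[(iii)] At fixed $N$, almost every sample has two ground states and $I_\J(1/T)\to0$ as $T\to0$. Nevertheless,
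\begin{equation}
\lim_{T_0\to0}\,\lim_{N\to\infty}\,\frac{2}{T_0^2}\int_0^{T_0}I_\J(1/T)\,dT=\gamma(q_0)>0,
\end{equation}
where the inner limit is in mean square and is deterministic.
\item[(iv)] Uniformly over all functions $Z$ of the couplings with $\Var Z\le1$,
\begin{equation}
\int_a^b\Cov\big(Z,I_\J(\beta)\big)^2\,d\beta\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The means converge by Fact 1 and dominated convergence. The variance of each integral is the double integral of a bounded covariance. By Theorem~\ref{T1}, this covariance tends to zero off the diagonal $\beta=\beta'$, so the variance tends to zero.

(ii) Fix $k$ and divide $[a,b]$ into $2k$ equal intervals. On the odd ones, apply (i) with a nonzero $\psi\ge0$ supported in $[0,\epsilon)$. On the even ones, use a nonzero $\psi\ge0$ supported in $(1-\epsilon,1]$. Every limit is positive, because $\mathcal I_\beta$ has full support. With probability tending to one, all $2k$ integrals are then positive, and so $K_\epsilon\ge k$.

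(iii) If $S'\ne\pm S$, then $H(S)-H(S')$ is a nondegenerate Gaussian. There is therefore almost surely one pair of ground states, and its overlaps have $|q|=1>q_0$. For $T_0\le\sqrt{(1-q_0)/2}$, the argument of (i) in the variable $T$ gives $\int_0^{T_0}I_\J(1/T)\,dT\to\int_0^{T_0}x_{1/T}\,dT$. By Fact 4, $x_{1/T}=\gamma(q_0)T+o(T)$.

(iv) Put $h(\beta)=\Cov(Z,I_\J(\beta))$ and $c(\beta,\beta')=\Cov(I_\J(\beta),I_\J(\beta'))$. With $L^2$ norms on $[a,b]$ and $[a,b]^2$,
\[
\|h\|^2=\Cov\Big(Z,\int_a^bhI_\J\,d\beta\Big)\le\Big(\int_a^b\!\!\int_a^bh(\beta)h(\beta')c(\beta,\beta')\,d\beta\,d\beta'\Big)^{1/2}\le\|h\|\,\|c\|^{1/2}.
\]
Hence $\|h\|^2\le\|c\|$. The right side does not depend on $Z$, and it tends to zero as in (i).
\end{proof}

The chaos picture assumes that coexistence and single-state dominance each occupy a sizable part of a temperature window \cite{Wang1}. Part (i) proves this and gives the exact distribution of the central weight over the window. By part (ii), for any $T_0>0$, a large sample has with high probability a temperature below $T_0$ at which its central weight exceeds $1-\epsilon$. The same sample has central weight zero at $T=0$. Part (iv) applies to every zero-temperature quantity, such as the gap to the first system-size excitation. No such quantity is correlated with the central weight on more than a vanishing fraction of the window.

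We next turn to domain walls. Let $\J'$ be obtained from $\J$ by reversing the signs of the couplings in any deterministic set of bonds. This includes the twisted boundary conditions used for long-range models \cite{AWMK}. Let $\Delta F=F(\J')-F(\J)$, where $F$ is the free energy at inverse temperature $\beta$.

\begin{corollary}\label{C1}
Let $\beta$ be admissible and let $\lambda_N\to\infty$. For every bounded Lipschitz $\phi$ and continuous $\psi$,
\begin{equation}
\E\big[\phi(\Delta F/\lambda_N)\,\psi(I_\J(\beta))\big]-\E\phi(\Delta F/\lambda_N)\;\E\psi(\mathcal I_\beta)\to0 .
\end{equation}
In particular,
\begin{equation}
\E\big[I_\J(\beta)\,\mathbf 1\{|\Delta F|>\lambda_N\}\big]\ge x_\beta\,\PP(|\Delta F|>2\lambda_N)-o(1).
\label{stiff}
\end{equation}
\end{corollary}

\begin{proof}
Since $\nabla F=\langle\nabla H\rangle_\beta$, we have $|\nabla\Delta F|\le\sqrt{2N}$. After normalizing $\phi$, the function $V_N=\phi(\Delta F/\lambda_N)$ satisfies the hypothesis of Theorem~\ref{T1}. The first claim follows, since the central weight is almost surely continuous at $\Q^\beta$. For Eq.~\eqref{stiff}, take $\psi(u)=u$ and a function $0\le\phi\le1$ that is $0$ on $[-1,1]$ and $1$ outside $[-2,2]$.
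\end{proof}

References \cite{Wang1,Wang2} reconcile a positive stiffness exponent $\theta$ with a finite central weight by dividing the samples, at each temperature, into a soft class with coexistence and a stiff class without it. For domain walls created by a twist, Corollary~\ref{C1} rules this out in the SK model. If a nonvanishing fraction of the samples has $|\Delta F|$ of order $N^\theta$ with $\theta>0$, then these samples have the same limiting distribution of central weights as the whole ensemble.

Finally, we give two elementary finite-size relations that also apply to the EA model. Its Hamiltonian is $H=-\sum_eJ_eS_e$, where $e=\langle ij\rangle$ runs over the $N_B=dN$ bonds of a periodic lattice with $N=L^d$ sites, and $S_e=S_iS_j$. The link overlap is $q_l=N_B^{-1}\sum_eS_eS'_e$.

\begin{proposition}\label{P1}
(a) Let $0\le a<b$ and $\Lambda=\int_a^b|I_\J'(\beta)|\,d\beta$. With $v=1/2$ for the SK model and $v=d$ for the EA model,
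\begin{equation}
(\E\Lambda)^2\le2N\sqrt{2v\ln2}\int_a^b\E I_\J(\beta)\,d\beta .
\label{TV}
\end{equation}
(b) In the EA model, let $G_\beta=1-\langle q_l\rangle_\beta+\langle H\rangle_\beta/(\beta N_B)$, and let $\tilde q_l=N_B^{-1}\sum_e(S_e-\langle S_e\rangle_\beta)(S'_e-\langle S_e\rangle_{\beta'})$. Then $\E G_\beta=0$ and
\begin{equation}
\E[G_\beta G_{\beta'}]=\E\langle\tilde q_l^{\,2}\rangle_{\beta,\beta'}+\frac{\E\langle q_l\rangle_{\beta,\beta'}}{\beta\beta'N_B}.
\label{sum}
\end{equation}
\end{proposition}

\begin{proof}
(a) The derivative $I_\J'$ is minus the thermal covariance of $\mathbf 1\{R_{12}\le q_0\}$ with $H(S^1)+H(S^2)$. Hence $|I_\J'|^2\le2I_\J\Var_\beta H$, where $\Var_\beta$ is the thermal variance. Since $\langle H\rangle_a\le\langle H\rangle_0=0$,
\[
\int_a^b\Var_\beta H\,d\beta=\langle H\rangle_a-\langle H\rangle_b\le\max_S(-H).
\]
This is a maximum of $2^N$ centered Gaussians of variance at most $vN$, so its mean is at most $N\sqrt{2v\ln2}$. The Cauchy-Schwarz inequality in $(\beta,\J)$ gives Eq.~\eqref{TV}.

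(b) Let $\Phi$ and $\Phi'$ be the logarithms of the partition functions at $\beta$ and $\beta'$, and let $\mathcal L=\sum_e(\partial_e^2-J_e\partial_e)$. We have $\partial_e\Phi=\beta\langle S_e\rangle_\beta$ and $\partial_e\partial_{e'}\Phi=\beta^2(\langle S_eS_{e'}\rangle_\beta-\langle S_e\rangle_\beta\langle S_{e'}\rangle_\beta)$. Thus $\mathcal L\Phi=\beta^2N_BG_\beta$. Gaussian integration by parts gives $\E\mathcal L\Phi=0$ and
\[
\E[\mathcal L\Phi\,\mathcal L\Phi']=\E\sum_{e,e'}\partial_e\partial_{e'}\Phi\;\partial_e\partial_{e'}\Phi'+\E\sum_e\partial_e\Phi\,\partial_e\Phi'.
\]
Dividing by $(\beta\beta'N_B)^2$ gives Eq.~\eqref{sum}.
\end{proof}

For the SK model, $(1-2\epsilon)K_\epsilon\le\Lambda$, so part (a) complements Theorem~\ref{T2}(ii) with the bound $\E K_\epsilon=O(\sqrt N)$. For the EA model, suppose that chaos makes $\E\Lambda$ grow at least as $L^\zeta$. Then the averaged central weight is at least of order $L^{2\zeta-d}$. Oscillations at the maximal rate $\zeta=d/2$ therefore force a finite central weight. For smaller $\zeta$, the bound leaves the question open.

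In part (b), $\E G_\beta=0$ is the equilibration identity of Ref.~\cite{KPY}, and Eq.~\eqref{sum} is a two-temperature form of the Aizenman-Contucci identity \cite{AiCo}. Wherever the energy per spin self-averages, it gives
\[
\Cov(\langle q_l\rangle_\beta,\langle q_l\rangle_{\beta'})=\E\langle\tilde q_l^{\,2}\rangle_{\beta,\beta'}+o(1).
\]
So in the EA model the link overlaps of a sample decorrelate exactly when the centered overlap $\tilde q_l$ between the two temperatures vanishes.

\medskip
\textit{Summary and outlook--}
We have determined the joint limit law of the overlap distributions of one SK sample at any finite set of temperatures. They are independent, each with the statistics of its own Ruelle cascade. A single sample therefore oscillates without bound in every low-temperature window and reproduces the disorder ensemble there. It shows many states at arbitrarily low temperatures while having two ground states. These parts of the chaos picture are now theorems for the mean-field model. The division into soft and stiff samples does not hold in that model, since the central weight is asymptotically independent of the twist free energy on every diverging scale.

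Two questions remain open. First, we have no rate. The number of oscillations diverges and its mean is $O(\sqrt N)$, but we have not proved a matching lower bound. Chaos enters the proof only through Eq.~\eqref{cross}, so any chaos estimate for temperatures $\beta'_N\to\beta$ would immediately give independence at that separation. Second, we have not decided the number of pure states in three dimensions, and Theorems~\ref{T1} and \ref{T2} make no claim about that model. There, Eq.~\eqref{erg} and Corollary~\ref{C1} suggest two tests: whether temperature averages of $P_\J(q)$ become sample independent, and whether the stiffest samples have a typical central weight.

\end{document}
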